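\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amssymb}
\usepackage[margin=2.5cm]{geometry}
\def\C{\mathbb{C}}
\def\PP{\mathbb{P}}
\def\cO{{\cal O}}
\def\cH{{\cal H}}
\def\cT{{\cal T}}
\def\cK{{\cal K}}
\def\cN{{\cal N}}
\def\cS{{\cal S}}
\def\tO{\widetilde\Omega}
\def\Pf{\mathop{\rm Pf}\nolimits}
\title{\textbf{Integrable systems in arbitrary odd dimension related to generalized hypergeometric functions}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For every $r\ge1$ we construct integrable systems in $2r+1$ independent variables, with arbitrarily many fields, whose coefficients are generalized hypergeometric functions. The case $r=1$ gives the (2+1)-dimensional systems of defect $k$ found by Odesskii and Sokolov. Each system has a Lax pair of vector fields and arbitrarily many commuting flows. We solve its local Cauchy problem and count the arbitrary functions in the general solution. The simplest new systems are scalar Monge--Amp\`ere equations in dimensions $5,7,9,\dots$
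\end{abstract}

\tableofcontents

\section{Introduction}

Many dispersionless integrable systems in three variables are compatibility conditions for a pseudopotential representation
\begin{equation}\label{pseudo}
\psi_{t_a}=P_a(\xi,u_1,\dots,u_n),\qquad a=1,2,3,
\end{equation}
where the parameter $\xi$ is to be eliminated. In terms of the closed form $\omega=\sum dP_a\wedge dt_a$ these conditions read $\omega\wedge\omega=0$, see \cite{kr}.

In the paper \cite{os} Odesskii and Sokolov, extending \cite{od1}, constructed pseudopotentials $P_a$ with $n$ fields and defect $k$ from generalized hypergeometric functions. The resulting systems include the generic integrable quasilinear second order equation of \cite{bft}. The construction was later carried over to elliptic curves \cite{os2} and to curves of any genus \cite{od2,od3}. All these systems are 3-dimensional.

Several constructions are known in higher dimensions. Sergyeyev \cite{se} obtained 4-dimensional systems from contact vector fields that are polynomial or rational in the spectral parameter. Takasaki \cite{ta2} extended the dispersionless KP hierarchy by additional canonical variables, and Bogdanov and Konopelchenko \cite{bk} studied closed decomposable forms with Laurent polynomial dependence on the spectral parameter. The condition $\omega^{r+1}=0$, with a constant spectral parameter, underlies the hyper-K\"ahler hierarchy \cite{ta1}. Pfaffian equations of this kind appear in \cite{bo,ks,ps}; their Lax pairs have no derivative in a spectral parameter. We know of no earlier extension of the hypergeometric family of \cite{os} to dimension five or more.

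In this paper we extend that family to every odd dimension. We impose the condition
$$\omega^{r+1}=0$$
on a hypergeometric form $\omega$ in which $\xi$ is one of the variables. The unknowns are the fields $u_1,\dots,u_n$ and certain potentials $z_1,\dots,z_\kappa$. The correct number of potentials is not $k$, as it is for $r=1$, but $\kappa=r(k-1)+1$. For all $n,k,r\ge1$ with
$$e:=n+1-r(k+1)\ge2$$
we obtain a system in $2r+1$ variables, depending on $n+2$ parameters, with the following properties.
\begin{itemize}
\item It has a Lax pair of vector fields involving $\partial_\xi$. If $e\ge k$, it has as many equations as unknowns (Theorem 1).
\item Regular Cauchy data exist and depend on $e$ functions of $2r$ variables. They determine a unique solution, which is obtained by deforming a rational curve in a complex manifold (Theorems 2 and 3).
\item Every regular solution extends along arbitrarily many commuting flows (Theorems 3 and 4).
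\end{itemize}
This is what we mean by integrability. For $r=1$ we recover the systems of \cite{os}. Our count then gives $n-k$ functions of two variables also when $n<2k$, a case left as a guess in \cite{os}. The simplest equation of the family in dimension $2r+1$ is
\begin{equation}\label{simple}
\sum_{j=1}^{2r+1}(-1)^j\,z_{t_j}(z_{t_j}-1)\,
\Pf\Big((z_{t_a}-z_{t_b})\,z_{t_at_b}\Big)_{a,b\ne j}=0 .
\end{equation}

Our use of rational curves, and the regluing that produces new flows, follow the twistor constructions of Penrose \cite{pe} and Hitchin \cite{hi}. The view of such systems as conditions on the tangent spaces of a submanifold in a vector space is familiar from \cite{bft,dfkn}.

The paper is organized as follows. In Section 2 we attach a closed 2-form to the hypergeometric system. In Section 3 we define our systems and their Lax pairs. Section 4 treats the scalar equations and shows that they are not lower-dimensional equations with parameters. In Section 5 we construct Cauchy data, and in Section 6 we construct solutions and commuting flows.

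\section{Generalized hypergeometric functions}

Fix constants $s_1,\dots,s_{n+2}$. Put $u_{n+1}=0$, $u_{n+2}=1$, $\sigma=1+s_1+\dots+s_{n+2}$ and
$$\Phi=\prod_{m=1}^{n+2}(\xi-u_m)^{-s_m},\qquad \eta_m=d\log(\xi-u_m),\qquad \eta_{mj}=d\log(u_m-u_j).$$
We work in the holomorphic category. The point $u=(u_1,\dots,u_n)$ varies in a small ball $U$ on which $u_1,\dots,u_{n+2}$ are distinct.

For a function $g(u)$ put $c_0=g$ and $c_m=g_{u_m}$ for $1\le m\le n$. Define $c_{n+1},c_{n+2}$ by
\begin{equation}\label{rel}
\sum_{m=1}^{n+2}c_m=0,\qquad \sum_{m=1}^{n+2}u_mc_m=\sigma c_0 .
\end{equation}
The hypergeometric system of \cite{os} (Lauricella's system $F_D$) is
\begin{equation}\label{hyp}
dc_m=\sum_{j\ne m}(s_jc_m-s_mc_j)\,\eta_{mj},\qquad 1\le m,j\le n+2 .
\end{equation}
The equations with $m\le n$ are those written in \cite{os}; the other two follow by differentiating (\ref{rel}). The space $\cH$ of solutions has dimension $n+1$ \cite[Proposition 1]{os}. At each point $u$, the values $c_0(g),\dots,c_n(g)$ are linear coordinates on $\cH$.

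Choose a basis $g_1,\dots,g_N,h_1,\dots,h_\kappa$ of $\cH$, where $N+\kappa=n+1$, and write elements of $\cH$ as $\sum t_ag_a-\sum z_ih_i$. On $Y=\cH\times U$ consider the 1-forms
$$\theta_m=\sum_a c_m(g_a)\,dt_a-\sum_i c_m(h_i)\,dz_i,\qquad m=0,\dots,n+2 .$$
They obey the linear relations (\ref{rel}), and $\theta_0,\dots,\theta_n,du_1,\dots,du_n$ form a coframe. By (\ref{hyp}),
\begin{equation}\label{str}
d\theta_0=\sum_{m=1}^n du_m\wedge\theta_m,\qquad
d\theta_m=\sum_{j\ne m}\eta_{mj}\wedge(s_j\theta_m-s_m\theta_j)\quad(m\ge1).
\end{equation}
Define
\begin{equation}\label{om}
\Omega=\sum_{m=1}^{n+2}\eta_m\wedge\theta_m,\qquad \omega=\Phi\,\Omega .
\end{equation}

{\bf Proposition 1.} Let $X$ be a manifold with a map $u:X\to U$ and arbitrary 1-forms $\theta_1,\dots,\theta_{n+2}$. The form $\omega$ given by (\ref{om}) on $X\times\PP^1$ is closed if and only if the equations (\ref{str}) with $m\ge1$ hold.

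{\bf Proof.} Using $d\Phi=-\Phi\sum s_j\eta_j$ and $\eta_j\wedge\eta_m=\eta_{mj}\wedge(\eta_m-\eta_j)$, we find
$$d\omega=\Phi\sum_m\eta_m\wedge\Big(\sum_{j\ne m}\eta_{mj}\wedge(s_j\theta_m-s_m\theta_j)-d\theta_m\Big).$$
The coefficient of $d\xi$ shows that this vanishes only if every bracket does. $\blacksquare$

The potentials $P_n(g,\xi)$ of \cite[Section 3]{os} satisfy $dP_n(g,\xi)=\Phi\sum_{m\ge1} c_m(g)\eta_m$. Therefore on $Y\times\PP^1$
\begin{equation}\label{alpha}
\omega=d\Big(\sum_aP_n(g_a,\xi)\,dt_a-\sum_iP_n(h_i,\xi)\,dz_i\Big).
\end{equation}

\section{Systems of defect $k$ in $2r+1$ dimensions}

Fix $k,r\ge1$ and put
$$e=n+1-r(k+1),\qquad \kappa=r(k-1)+1,\qquad N=n+1-\kappa=e+2r-1 .$$
We always assume $e\ge2$. Let
$$J=\{1,\dots,n-k+1\},\quad K=\{n-k+2,\dots,n\},\quad K_0=K\cup\{0\},\quad \Pi=\prod_{m\in K}(\xi-u_m).$$
We also assume $s_m\ne0$ for $m\in K$. For $k=1$ this is no restriction.

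{\bf Definition 1.} Let $2r\le D\le N$. Put $t_{D+1}=\dots=t_N=0$, and let $u_1,\dots,u_n,z_1,\dots,z_\kappa$ be functions of $t_1,\dots,t_D$ with graph $X\subset Y$. The system $W_D$ consists of the equations
\begin{align}
\theta_m&=0\quad\mbox{on }X,\qquad m\in K_0,\label{A}\\
\Omega^{r+1}&=0\quad\mbox{on }X\times\PP^1 .\label{B}
\end{align}
Our main object is $W_{2r+1}$. We call $W_N$ its {\it hierarchy}. Solutions of $W_{2r}$ are called {\it Cauchy data}; for them (\ref{B}) is an empty condition.

Modulo the forms $\theta_m$, $m\in K_0$, relations (\ref{rel}) give
\begin{equation}\label{expl}
\Omega=\frac{d\xi\wedge\mu(\xi)}{\xi(\xi-1)}-\beta(\xi),\qquad
\mu=\sum_{j\in J}\frac{u_j(u_j-1)\theta_j}{\xi-u_j},\qquad
\beta=\sum_{j\in J}\frac{du_j\wedge\theta_j}{\xi-u_j}.
\end{equation}

We need an intrinsic description of these forms. Let $X$ be any manifold with a map $u:X\to U$. Let $\Delta\subset X\times\PP^1$ be the union of the $n+3$ {\it marked sections} $\xi=u_1,\dots,u_{n+2},\infty$, and let $\cT$ be the bundle of vector fields tangent to $\Delta$. Sections of $\Lambda^2\cT^*$ are the {\it logarithmic} 2-forms. Near a marked section $w=0$ they are sums of a holomorphic 2-form and of $d\log w$ times a holomorphic 1-form. Orders of vanishing and ranks of such forms are always taken in the bundle $\Lambda^2\cT^*$. We call a logarithmic form {\it admissible} if it vanishes to order at least $k+1$ at $\xi=\infty$. We regard it then as a skew form on $\cT$ with values in $\cO(-k-1)$.

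Over a point $x\in X$ these notions depend only on the space $V=T_xX$ and the covectors $du_1,\dots,du_n\in V^*$. Any such data give an extension of bundles on $\PP^1$,
\begin{equation}\label{ext}
0\to\ell\to\cT_V\to V\otimes\cO\to0 .
\end{equation}
Here $\ell\cong\cO(-n-1)$ is the bundle of vector fields on $\PP^1$ vanishing at the marked points. The space $H^1(\ell)\cong\C^n$ is the space of infinitesimal motions of the marked points modulo $sl_2$, and the class of (\ref{ext}) is, up to sign, $(du_1,\dots,du_n)$. Hence {\it every extension (\ref{ext}) arises from exactly one collection of covectors $du_m$}.

Call a linear map $V\to T_yY$ {\it integral} if it pulls back $\theta_m$ and $d\theta_m$ to zero for all $m\in K_0$.

{\bf Lemma 1.} The formula $\tO=\Omega/\Pi$ gives bijections between

(i) integral maps $V\to T_yY$ with given $du_m$, and admissible forms on $\cT_V$;

(ii) germs of maps $X\to Y$ that lift $u$ and satisfy (\ref{A}), up to translations of $\cH$, and admissible forms $\tO$ such that $\Phi\Pi\tO$ is closed.

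{\bf Proof.} Since $\deg\Pi=k-1$, the form $\tO$ is admissible exactly when $\Omega=\Pi\tO$ is logarithmic, vanishes at $\xi=u_m$ for $m\in K$, and vanishes to second order at infinity.

A logarithmic form vanishing at infinity is given by (\ref{om}), where $\theta_m$ are its residues and $\sum\theta_m=0$. Indeed, the difference has no poles, so it is pulled back from the base, and its restriction to $\xi=\infty$ is zero. Expanding at infinity, we see that second order vanishing means
$$\sum_{m\ge1} u_m\theta_m=0,\qquad \sum_{m\ge1} du_m\wedge\theta_m=0.$$
So the forms $\theta_0:=0,\theta_1,\dots,\theta_n$ and $du_m$ define a map $V\to T_yY$ that kills $\theta_0$ and $d\theta_0$, and every such map arises in this way.

Vanishing at $\xi=u_m$ means $\theta_m=0$ and $B_m=0$, where $B_m=\sum_{j\ne m}\eta_{mj}\wedge\theta_j$. By (\ref{str}), $d\theta_m=-s_mB_m$ modulo $\theta_m$, and $s_m\ne0$ for $m\in K$. This proves (i).

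By (i), an admissible form on $X\times\PP^1$ defines an $\cH$-valued 1-form on $X$ with components $\theta_0=0,\theta_1,\dots,\theta_n$. This 1-form is closed exactly when (\ref{str}) holds. The first equation in (\ref{str}) has just been established, so (ii) follows from Proposition 1. $\blacksquare$

Thus near each marked section $w=0$ the form $\omega=\Phi\Pi\tO$ is $w^b$ times a logarithmic form. The exponents are
\begin{equation}\label{b}
b_m=-s_m\ \ (m\notin K),\qquad b_m=1-s_m\ \ (m\in K),\qquad b_\infty=\sigma+1,
\end{equation}
and their sum is $k+1$.

{\bf Theorem 1.} Let $D=2r+1$ and suppose that (\ref{A}) holds.

(i) Condition (\ref{B}) amounts to $e-k$ equations if $e>k$, and holds automatically if $e\le k$. For $e\ge k$ the system $W_{2r+1}$ therefore consists of $n+\kappa$ equations for $n+\kappa$ unknowns.

(ii) Assume that, at the marked points, $\tO$ is nondegenerate on the subbundle of $\cT$ given by $dt_{2r}=dt_{2r+1}=0$. Define vector fields
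$$L_a=\partial_{t_a}+A_a\partial_\xi+\sum_{b=1}^{2r-1}A_{ab}\partial_{t_b},\qquad a=2r,\ 2r+1,$$
by the linear equations $\Omega(L_a,\partial)=0$ for $\partial=\partial_\xi,\partial_{t_1},\dots,\partial_{t_{2r-1}}$. Their coefficients are rational in $\xi$, and (\ref{B}) is equivalent to the Lax equation $[L_{2r},L_{2r+1}]=0$.

{\bf Proof.} (i) The form $\tO^{r+1}$ is a logarithmic form of top degree, so
$$\tO^{r+1}=\frac{E(\xi)\,d\xi\wedge dt_1\wedge\dots\wedge dt_{2r+1}}{(\xi-u_1)\cdots(\xi-u_{n+2})}$$
with a polynomial $E$. It vanishes to order $(r+1)(k+1)$ at infinity. Hence
$$\deg E\le n+1-(r+1)(k+1)=e-k-1 .$$
The equations are the coefficients of $E$. Conditions (\ref{A}) give $k(2r+1)$ more, and $k(2r+1)+e-k=n+\kappa$.

(ii) Put $F=\omega(L_{2r},L_{2r+1})$. Condition (\ref{B}) means $F=0$. For the fields $\partial$ listed above, the commutators $[L_a,\partial]$ and $[L_{2r},L_{2r+1}]$ are combinations of the same fields. So the identity $d\omega(L_{2r},L_{2r+1},\partial)=0$ reduces to
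$$\omega([L_{2r},L_{2r+1}],\partial)=\partial F .$$
Thus $F=0$ implies the Lax equation. Conversely, the Lax equation implies that $F$ does not depend on $\xi$. Near a marked point the $L_a$ are holomorphic sections of $\cT$, so $F$ is $w^b$ times a holomorphic function. Some exponent (\ref{b}) has positive real part, and therefore $F=0$. $\blacksquare$

{\bf Remark 1.} Let $r=1$, so that $\kappa=k$ and $e=n-k$. Solving (\ref{A}) by Cramer's rule expresses the derivatives $z_{i,t_a}$ through $u$. Up to signs, these $z_i$ are the potentials of the conservation laws in \cite[Proposition 9]{os}. The 1-form in (\ref{alpha}) becomes $-\sum P_{n,k}(g_a,\xi)dt_a$, where $P_{n,k}$ are the potentials of defect $k$ from \cite{os}. Hence $W_3$ is the system of \cite[Theorem 2]{os}, written in potential form.

\section{Scalar equations of second order}

Let $k=1$ and $n=2r+1$. Then $\kappa=1$, $e=2$, $N=n$. Write $h=h_1$ and $z=z_1$, and assume $h\ne0$. Equation (\ref{A}) reads
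$$z_{t_a}=g_a(u)/h(u),\qquad a=1,\dots,n .$$
The Wronskian of a basis of $\cH$ is nonzero, so these relations locally express $u$ through the gradient of $z$. Put
$$V_j=\sum_a\frac{\partial u_j}{\partial z_{t_a}}\,\partial_{t_a},\qquad
\gamma_{ij}=V_j(u_i)=\sum_{a,b}\frac{\partial u_i}{\partial z_{t_a}}\frac{\partial u_j}{\partial z_{t_b}}\,z_{t_at_b}.$$
Then $\theta_j(V_i)=h\delta_{ij}$. By (\ref{expl}), the form $\Omega/h$ has, in the frame $\xi(\xi-1)\partial_\xi$, $(\xi-u_j)V_j$, the skew matrix
\begin{equation}\label{M}
M_{0j}=u_j(u_j-1),\qquad M_{ij}=(u_i-u_j)\gamma_{ij},\qquad i,j=1,\dots,n .
\end{equation}
This matrix does not depend on $\xi$. We have proved

{\bf Proposition 2.} For $k=1$, $n=2r+1$ and any $s_1,\dots,s_{2r+3}$, the system $W_{2r+1}$ is the single Monge--Amp\`ere equation
\begin{equation}\label{scalar}
\Pf M=0 .
\end{equation}
On solutions with ${\rm rank}\,M=2r$, the vector fields
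$$a_0\,\xi(\xi-1)\partial_\xi+\sum_{j=1}^n a_j(\xi-u_j)V_j,\qquad a\in\ker M,$$
span the kernel of the closed form $\omega$, which is an integrable 2-dimensional distribution. $\blacksquare$

{\bf Example 1.} For $r=1$, equation (\ref{scalar}) is that of \cite[Example 4]{os}. For any $r$ and $s_1=\dots=s_{n+2}=0$ one can take $h=1$, $g_a=u_a$. Then $u_j=z_{t_j}$, $\gamma_{ij}=z_{t_it_j}$, and (\ref{scalar}) becomes (\ref{simple}).

The next statement shows that for $r\ge2$ no contact transformation turns (\ref{scalar}) into an equation in three or four variables with the remaining variables as parameters. By the {\it characteristic distribution} we mean the image of the symbol, viewed as a map from covectors to vectors. General results on second order equations with a symbol of rank four can be found in \cite{bfkn,km}.

{\bf Proposition 3.} Let $r\ge2$. On a generic solution of (\ref{scalar}) the symbol has rank four, and the characteristic distribution is not integrable.

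{\bf Proof.} Let $a,b$ span $\ker M$. We use the same letters for the vectors $\sum a_jV_j$ and $\sum b_jV_j$, and define an operator $R$ by $RV_j=u_jV_j$. The derivatives $\partial\Pf M/\partial M_{ij}$ are proportional to $a_ib_j-a_jb_i$. So the symbol, evaluated on a covector $\pi$, is proportional to
$$\pi(Ra)\pi(b)-\pi(a)\pi(Rb).$$
The entries $M_{ij}$ with $i,j\ge1$ can be arbitrary. Hence $a,b$ can be any independent vectors annihilated by the covector $\rho=(u_j(u_j-1))_j$. Take
$$a_j=\Big(u_j(u_j-1)\prod_{i\le n,\,i\ne j}(u_j-u_i)\Big)^{-1},\qquad b=R^2a.$$
Then $a,Ra,b,Rb$ are independent. So generically they span the characteristic distribution ${\cal D}$, and the rank is four.

Let $\phi\ne0$ be a covector annihilating ${\cal D}$, chosen as a function of the 2-jet of $z$. Fix a generic $\xi$ and write $\tilde\pi=\pi\circ(\xi-R)$, $\tilde\phi=\phi\circ(\xi-R)$, with zero $0$-th components. Choose $\pi$ so that $\tilde\pi(a)=\tilde\pi(b)=0$. Then $\pi$ is characteristic, so adding $\pi^3$ to the third derivatives of $z$ preserves the prolonged equation. This changes $d\phi$ by $\pi\wedge\dot\phi$, where the dot denotes the derivative along the variation $\pi^2$ of the Hessian.

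We have $\dot M_{ij}=\pi_i\tilde\pi_j-\tilde\pi_i\pi_j$. Therefore $\dot a=\pi(a)x$ modulo $\ker M$, where $Mx=\tilde\pi$. Differentiating $\phi(a)=\phi(Ra)=0$, we get
$$(\pi\wedge\dot\phi)\big(a,(\xi-R)a\big)=-\pi(a)^2\,\tilde\phi(x).$$
The number $\tilde\phi(x)$ is the pairing of $\tilde\phi$ and $\tilde\pi$ by the symplectic form inverse to $M$ on the annihilator of $\ker M$. The covectors $\tilde\pi$ fill a hyperplane in this space, whose skew-orthogonal line is spanned by $\rho$. Since $\rho$ is not an eigenvector of $R^*$, the covector $\tilde\phi$ is not proportional to $\rho$ for generic $\xi$. So $\tilde\phi(x)\ne0$ for generic $\pi$. Also $\pi(a)\ne0$ for generic $\pi$. Thus $d\phi|_{\cal D}\ne0$ for a generic 3-jet satisfying the prolonged equation. Such jets are realized by solutions, by the Cauchy--Kovalevskaya theorem. $\blacksquare$

\section{Regular Cauchy data}

We return to arbitrary $n,k,r$. Let $V\subset T_yY$ be an integral subspace with admissible form $\tO$. Suppose that

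(R1) $\tO$ has rank exactly $2r$ at every point of $\PP^1$, and its kernel $\cK$ nowhere contains the line $\ell$.

Then $\cS=\cT_V/\cK$ carries a nondegenerate skew form with values in $\cO(-k-1)$, so $\deg\cS=-r(k+1)$. The bundle
$$\cN=\cS/\ell=(V\otimes\cO)/\cK$$
has rank $2r-1$ and degree $e$. It is generated by $V$, so it is a sum of line bundles of nonnegative degree. Hence
\begin{equation}\label{h0}
H^1(\cN)=0,\qquad \dim H^0(\cN)=e+2r-1=N .
\end{equation}

Put $\widehat V=H^0(\cN)$, and pull back the extension $0\to\ell\to\cS\to\cN\to0$ along $\widehat V\otimes\cO\to\cN$. We obtain an extension of the form (\ref{ext}) with an admissible form. By Lemma 1 it defines an integral map
$$\iota:\widehat V\to T_yY.$$
Its composition with $V\to\widehat V$ is the inclusion of $V$. Our second condition is

(R2) $dt_1,\dots,dt_N$ pull back under $\iota$ to a basis of $\widehat V^*$.

{\bf Definition 2.} A germ of a solution of $W_D$ is {\it regular} if its tangent space satisfies (R1) and (R2).

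These are open conditions on the 1-jet of a solution. For $r=1$ they say that the polynomials $S_{n,k}(g_a,\xi)$, $a\le D$, of \cite{os} have no common zero on $\PP^1$, and that the matrix $(c_m(h_i))_{m\in K_0}$ is invertible. A regular solution of $W_{2r+1}$ satisfies the assumption of Theorem 1(ii) after a generic linear change of $t_1,\dots,t_{2r+1}$.

{\bf Lemma 2.} For a generic basis of $\cH$ there is a $2r$-dimensional integral subspace $V\subset T_yY$ that satisfies (R1) and (R2) and on which $dt_{2r+1}=\dots=dt_N=0$. If $e\ge2r-1$, one can choose it so that all summands of $\cN$ have positive degree.

{\bf Proof.} Put $d=n-k=e+(r-1)(k+1)$ and $\cN'=\big(\cO(-1)\oplus\cO(-k)\big)^{\oplus(r-1)}$. Let $\varepsilon=2$ if $e\ge2r-1$, and $\varepsilon=1$ otherwise. We first find an extension
$$0\to\cN'\to\cN\to\cO(d)\to0$$
with $H^1(\cN(-\varepsilon))=0$, that is, with all summands of degree at least $\varepsilon-1$.

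For this it suffices that the connecting map $H^0(\cO(d-\varepsilon))\to H^1(\cN'(-\varepsilon))$ be onto. For a summand $\cO(-p)$ of $\cN'$, Serre duality identifies the corresponding component of the extension class with a linear functional $\chi$ on polynomials of degree at most $p+d-2$. The connecting map sends $f$ to the functional $q\mapsto\chi(fq)$ on polynomials $q$ of degree at most $p+\varepsilon-2$. Let $\chi$ be the sum of the values at $p+\varepsilon-1$ distinct points, using disjoint sets of points for different summands. The total number of points is
$$(r-1)(k+2\varepsilon-1)\le d-\varepsilon+1.$$
So $f$ can take arbitrary values at them, and the connecting map is onto.

The bundle $\ell\oplus\cN'\oplus\cO(d)$ has a nondegenerate skew form with values in $\cO(-k-1)$, which pairs $\ell$ with $\cO(d)$ and each $\cO(-1)$ with an $\cO(-k)$. Represent the extension class by a map $\cO(d)\to\cN'$ over the intersection of the two standard charts of $\PP^1$. Together with the adjoint map $\cN'\to\ell$, taken with the appropriate sign, it is a nilpotent infinitesimal symplectic transformation. Reglue the bundle by its exponential. We obtain a symplectic bundle $\cS\supset\ell$ with $\cS/\ell=\cN$ and $\ell^\perp/\ell=\cN'$.

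As above, $\cS$ defines an integral map $\iota:H^0(\cN)\to T_yY$. If the $\cH$-component of $\iota(v)$ is zero, then all $\theta_m(v)$ vanish. So $v$ is orthogonal to $\ell$, and $v\in H^0(\cN')=0$. Hence (R2) holds for a generic basis of $\cH$. Finally, a generic $2r$-dimensional subspace $V\subset H^0(\cN)$ generates $\cN$, because failure at a given point of $\PP^1$ has codimension two. Then $\cT_V\to\cS$ is onto, which gives (R1). For a generic basis, the subspace $dt_{2r+1}=\dots=dt_N=0$ has this property. $\blacksquare$

{\bf Theorem 2.} Every subspace $V$ as in the first sentence of Lemma 2 is tangent to a solution of $W_{2r}$. In the sense of the Cartan--K\"ahler theorem, regular Cauchy data depend on $e$ functions of $2r$ variables and on functions of fewer variables.

{\bf Proof.} Cauchy data are $2r$-dimensional integral manifolds of the ideal generated by $\theta_m,d\theta_m$, $m\in K_0$, on the manifold $Y'=\{t_{2r+1}=\dots=t_N=0\}$. Choose a hyperplane $V'\subset V$ that maps isomorphically onto the generic fibre of $\cN$. We claim that the $2rk$ covectors
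\begin{equation}\label{polar}
\theta_m,\quad i_vd\theta_m,\qquad m\in K_0,\quad v\mbox{ in a basis of }V',
\end{equation}
are linearly independent on $T_yY$.

We work modulo $\theta_m$, $m\in K_0$. Then the $d\theta_m$ are nonzero multiples of
$$B_0=\sum_{j\in J}du_j\wedge\theta_j,\qquad B_m=\frac{du_m\wedge\mu(u_m)}{u_m(u_m-1)}-\beta(u_m)\quad(m\in K),$$
with $\mu,\beta$ from (\ref{expl}). Suppose that $\sum_{m\in K_0}i_{v_m}B_m=0$ with $v_m\in V'$. Put
$$v(\xi)=v_0+\sum_{m\in K}\frac{v_m}{\xi-u_m},\qquad
f(\xi)=\xi(\xi-1)\sum_{m\in K}\frac{du_m(v_m)}{u_m(u_m-1)(\xi-u_m)} .$$
The coefficients of $du_m$ ($m\in K$) and of $du_j,\theta_j$ ($j\in J$) in our relation give
\begin{equation}\label{three}
\mu(u_m)(v_m)=0,\qquad \theta_j(v(u_j))=0,\qquad du_j(v(u_j))=f(u_j).
\end{equation}
The contraction of $\Omega$ with $v+f\partial_\xi$ equals
$$-\frac{\mu(v)\,d\xi}{\xi(\xi-1)}+Q,\qquad Q=\frac{f\mu}{\xi(\xi-1)}-i_v\beta .$$
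The rational functions $\mu(v)$ and $Q|_V$ vanish at infinity. Their only possible poles are simple ones, at the points $u_j$, $j\in J$, and $u_m$, $m\in K$. By (\ref{three}), all residues of $\mu(v)$ vanish, and so do the residues of $Q$ at $u_j$. The residue of $Q$ at $u_m$ is $i_{v_m}B_m$, which is zero on the integral subspace $V$. Hence $\mu(v)=0$ and $Q|_V=0$. So $v+f\partial_\xi$ lies in $\cK$, and $v(\xi)$ maps to zero in $\cN$. By the choice of $V'$ all $v_m$ vanish. This proves the claim.

The covectors (\ref{polar}) vanish on $\iota(\widehat V)$, and $T_yY=T_yY'+\iota(\widehat V)$ by (R2). So they remain independent on $T_yY'$. Take a complete flag in $V$ passing through $V'$. For each $j\le2r-1$, the polar equations of its $j$-dimensional member have rank $k(j+1)$. This is the largest rank possible for an ideal generated by $k$ one-forms and $k$ two-forms. So the flag is regular, and the Cartan--K\"ahler theorem \cite[Chapter III]{eds} applies. The Cartan characters with numbers $0,\dots,2r-1$ equal $k$, and the last one is $n+\kappa-2rk=e$. $\blacksquare$

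\section{Commuting flows and integrability}

We use Kodaira's theorem \cite{ko}. Let $C$ be a compact submanifold of a complex manifold, with normal bundle $\cN$, and let $H^1(C,\cN)=0$. Then $C$ belongs to a family of compact submanifolds whose base is smooth and has tangent space $H^0(C,\cN)$. Every family of deformations of $C$ is locally induced from this one by a unique holomorphic map.

{\bf Theorem 3.} Let $2r\le D\le D'\le N$. Every regular germ of a solution of $W_D$ extends to exactly one germ of a solution of $W_{D'}$.

{\bf Proof.} Let $X$ be the germ, with base point $x_0$, and let $C=\{x_0\}\times\PP^1$.

{\it Step 1: the leaf space.} By (R1) and (\ref{B}), the form $\tO$ has constant rank $2r$ near $C$. Its kernel $\cK\subset\cT$ projects injectively to $TX$ at every point. So $\cK$ is also a subbundle of $T(X\times\PP^1)$, tangent to $\Delta$ and nowhere tangent to $C$. It is involutive, because $\omega$ is closed.

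Choose a smooth submanifold $Z\supset C$ transversal to this foliation and of complementary dimension. Local first integrals make $Z$ a complex manifold of dimension $2r$. After shrinking $X$, projection along the leaves is a holomorphic submersion $\pi:X\times\PP^1\to Z$. It embeds $C$ with normal bundle $\cN$.

The marked sections are unions of leaves. So they are the preimages of $n+3$ smooth hypersurfaces in $Z$, each meeting $C$ transversally at one point. The closed form $\omega$ has kernel $\cK$, and so it descends to a multivalued closed form $\omega_Z$ on the complement of these hypersurfaces. Its branches differ by constant factors. If $w$ is a local equation of one of the hypersurfaces, then $w^{-b}\omega$ is logarithmic, annihilated by $\cK$ and invariant along $\cK$. Hence $\omega_Z$ is $w^b$ times a logarithmic form, with the same exponents (\ref{b}).

{\it Step 2: the extension.} By (\ref{h0}) and Kodaira's theorem, $C\subset Z$ belongs to a family of rational curves with an $N$-dimensional base $\widehat X$. Each curve of the family meets each of the $n+3$ hypersurfaces once and transversally. Choose on it the coordinate $\xi$ for which the last three intersection points are $0,1,\infty$. The other intersection points define functions $u_1,\dots,u_n$ on $\widehat X$, and the family becomes a map $\widehat X\times\PP^1\to Z$.

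Let $\widehat\omega$ be the pullback of $\omega_Z$. It is closed, and $\widehat\omega^{r+1}=0$ because $\dim Z=2r$. Near the marked sections it is $w^b$ times a logarithmic form. Loops around these sections generate the fundamental group of their complement. So $\widehat\omega/(\Phi\Pi)$ is single-valued, and by (\ref{b}) it is admissible. Lemma 1 now gives a map $\widehat X\to Y$ satisfying (\ref{A}) and (\ref{B}).

The restriction to $C$ of the logarithmic tangent bundle of $Z$ is $\cS$. Therefore the differential of $\widehat X\to Y$ at the base point is $\iota$. By (R2), the functions $t_1,\dots,t_N$ are coordinates on $\widehat X$. So $\widehat X$ is a solution of $W_N$.

The curves $\pi(\{x\}\times\PP^1)$, $x\in X$, define a map $X\to\widehat X$. It pulls back the functions $u_m$ and the form $\widehat\omega$ to the original ones. By Lemma 1, after a translation of $\cH$ we have $X\subset\widehat X$. Restricting $\widehat X$ to $t_{D'+1}=\dots=t_N=0$ gives the required extension.

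{\it Step 3: uniqueness.} Let $X_1\supset X$ be any solution of $W_{D'}$. Its form has rank at most $2r$, and restricts to a form of rank $2r$ on $X$. So $X_1$ satisfies (R1), with the same bundles $\cS$ and $\cN$. The inclusion $X\subset X_1$ induces a local isomorphism of the leaf spaces that is the identity on $C$. It is thus an isomorphism of their germs along $C$. Step 2, applied to $X_1$, gives $X_1\subset\widehat X$. Since both are graphs, $X_1$ is the restriction of $\widehat X$. $\blacksquare$

{\bf Corollary.} For a generic basis of $\cH$, regular Cauchy data exist and correspond bijectively to the solutions of $W_{2r+1}$ that have regular Cauchy data. These solutions depend on $n+1-r(k+1)$ functions of $2r$ variables. Each of them extends uniquely to a solution of the hierarchy $W_N$. $\blacksquare$

{\bf Remark 2.} The Corollary does not require $e\ge k$. For $r=1$ it therefore covers the overdetermined case $n<2k$ of \cite{os}.

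{\bf Remark 3.} A covector on $X$ that annihilates the Lax planes for all $\xi$ is a section of $\cN^*$. If $e\ge2r-1$, then by Lemma 2 there is an open set of Cauchy data with $H^0(\cN^*)=0$. On the corresponding solutions the Lax planes span all $2r+1$ directions.

To get more flows, we add $l$ new fields $u_m$ with exponents $s_m=0$ and include their indices in $J$. This does not change $k$, $r$ and $\kappa$, and it replaces $N$ by $N+l$. The new space $\cH^{(l)}$ contains $\cH$ as the subspace of functions independent of the new fields, cf.\ \cite[Proposition 5]{os}. By (\ref{hyp}), for each new index $m$ the product $\Phi|_{\xi=u_m}\,c_m(g)$ does not depend on $u$. These $l$ linear functionals on $\cH^{(l)}$ vanish exactly on $\cH$. We take them as the new times $\tau_1,\dots,\tau_l$.

{\bf Theorem 4.} For every $l$, every regular germ of a solution of $W_N$ is the restriction to $\tau=0$ of a solution of the hierarchy with $n+l$ fields and the $N+l$ times $t_1,\dots,t_N,\tau_1,\dots,\tau_l$.

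{\bf Proof.} Take the manifold $Z$ from the proof of Theorem 3 and choose $l$ distinct unmarked points on $C$. Near the $i$-th point choose Darboux coordinates in which
$$\omega_Z=dw_i\wedge dy_i+\sum dp\wedge dq,$$
and such that $w_i$ restricts to a coordinate on $C$ centered at this point. For a small $\delta$, cover a neighborhood of $C$ by the sets $Z_i=\{|w_i|<2\delta\}$ in these charts and by the complement $Z_0$ of the sets $\{|w_i|\le\delta\}$.

For small $\tau\in\C^l$, glue $Z_i$ to $Z_0$ by the map $y_i\mapsto y_i+\tau_i/w_i$. Letting $\tau$ vary, we obtain a manifold ${\cal Z}$ of dimension $2r+l$. The pullback of $\omega_Z$ from $Z_0$ is written in the $i$-th chart as
$$dw_i\wedge dy_i+\sum dp\wedge dq+d\log w_i\wedge d\tau_i .$$
So it extends to a closed form of rank $2r$ on ${\cal Z}$, with $l$ new logarithmic poles of exponent $b=0$.

The normal bundle of $C$ in ${\cal Z}$ is an extension of $\cO^{\oplus l}$ by $\cN$. Its first cohomology vanishes, and its space of sections is an extension of $\C^l$ by $H^0(\cN)$. Repeat Step 2 of the previous proof for ${\cal Z}$. We get an $(N+l)$-dimensional manifold with a map to the new space $Y$ satisfying (\ref{A}) and (\ref{B}).

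The functions $\tau_i$ are constant on each compact curve, so they are functions on this manifold. Their differentials are independent, and the locus $\tau=0$ is the original solution. The residue of the form at the $i$-th new pole is $d\tau_i$, so the $\tau_i$ are the new times defined above. By (R2), the functions $t_a,\tau_i$ are coordinates. $\blacksquare$

\section{Conclusion}

The hypergeometric systems of \cite{os} are the first members of a series that continues through all odd dimensions. Their regular solutions are described by rational curves in a $2r$-dimensional manifold with a multivalued symplectic form. The exponents $s_m$ prescribe the behavior of this form along $n+3$ hypersurfaces.

Our results are local and holomorphic. For $r>1$ the systems are not of hydrodynamic type, and we make no claim about their hydrodynamic reductions. We have also not studied whether some of them are related to equations of heavenly type by nonlocal transformations. It would be interesting to describe the limits in which marked points collide, and to replace the rational curve by a curve of higher genus.

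\end{document}
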